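\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Wolf's Conjecture for Runlength-Limited Channels:\\ A Disproof and a Sharp Noise Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_d(p)$ be the capacity of the binary symmetric channel with crossover probability $p$ under the $(d,\infty)$-runlength limited (RLL) input constraint, and let $\kappa_d$ be the noiseless capacity of the constraint. Wolf conjectured in 1988 that $C_d(p)\geq \kappa_d(1-h(p))$. We prove this inequality for $d\leq 5$, at every noise level and over every binary memoryless symmetric channel. We then show that the conjecture is false for every $d\geq 38$, and that the largest constant that can replace $\kappa_d\sim (\log_2 d)/d$ is asymptotic to $4/d$. Finally, we locate the noise level at which the inequality breaks down. With $\ell_d=2d/(\ln d\,\log_2 d)$ and $d\to\infty$, it holds for all $p\leq 2^{-(1+o(1))\ell_d}$ and fails for all $2^{-(1-o(1))\ell_d}\leq p<1/2$. For long constraints, it therefore holds only at noise levels that are nearly exponentially small in $d$.
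\end{abstract}

\begin{IEEEkeywords}
Runlength-limited constraints, binary symmetric channel, input-constrained capacity, hidden Markov processes
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{R}{unlength} constraints keep the transitions written on a recording medium far enough apart to be resolved \cite{MRS}. Under the $(d,\infty)$-RLL constraint, each $1$ in the input must be followed by $d$ or more $0$s before the next $1$ appears. Without noise, the largest rate of such sequences is an explicit number $\kappa_d$. Without the constraint, the capacity of the binary symmetric channel BSC$(p)$ is $1-h(p)$. No formula is known for the capacity $C_d(p)$ when both are present.

Wolf \cite{Wolf} conjectured that the two losses at worst multiply:
\begin{equation}\label{eq:wolf}
C_d(p)\ \geq\ \kappa_d\,(1-h(p)),\qquad 0\leq p\leq \tfrac12 .
\end{equation}
The two sides agree at $p=0$ and at $p=1/2$. The corresponding statement for the erasure channel is true \cite{LiHan}. Moreover, a uniformly chosen word of a linear code of dimension $K$ conveys at least $K(1-h(p))$ bits over the BSC$(p)$, as one sees by looking only at an information set. The conjecture asks whether the RLL sequences do as well as a linear code of the same size. In this paper we show that they do for short constraints, and that in general they do not.

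\subsection{Earlier Approaches}

Zehavi and Wolf \cite{ZW} bounded $C_d(p)$ from below by taking a Markov input and conditioning on its past. Shamai and Kofman \cite{SK} gave further bounds, and Ordentlich \cite{Ord} obtained stronger lower bounds on the entropy of the output process. Accurate numerical values for particular $d$ and $p$ can be obtained by simulation \cite{Arnold} and from the dual upper bounds of Thangaraj \cite{Than}. Evaluation at finitely many points cannot by itself establish \eqref{eq:wolf}, which is tight at both ends of the range of $p$.

The work closest to ours is that of Han and Marcus \cite{HM} and of Jacquet and Szpankowski \cite{JS}. They expand the capacity as $p\to0$ for a \emph{fixed} constraint, and find terms of order $p\log(1/p)$ and of order $p$. Our threshold occurs where a term of order $p$, whose coefficient is large compared with $\kappa_d$, overtakes $\kappa_d\,p\log(1/p)$. To locate it we need bounds that are uniform in $d$, and we derive these directly. We are not aware of an earlier disproof of \eqref{eq:wolf}.

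\subsection{Our Contributions}

We first refine the Zehavi-Wolf bound by letting the estimate of each input symbol use the next $d$ outputs as well. Two closed-form estimates of the gain, one for high noise and one for low noise, reduce \eqref{eq:wolf} to three numerical comparisons for each $d$. These succeed for $d\leq5$.

Next, we observe that the constraint limits the density of $1$s to $1/(d+1)$, and that at high noise each $1$ is worth about $4(1-h(p))$ bits at most. This is a capacity-per-unit-cost argument in the sense of Verd\'u \cite{Verdu}. It already refutes \eqref{eq:wolf} for $d\geq38$.

Our main result shows that the failure is not confined to high noise. A spurious $1$ that lands near a transmitted $1$ leaves the receiver unable to tell which of the two was sent. We show that no input distribution escapes this loss, and we compute its size asymptotically. This gives the threshold, including its leading constant. We do not decide whether \eqref{eq:wolf} holds for all $p$ when $6\leq d\leq37$.

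Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} states the theorems. Section~\ref{sec:small} treats short constraints. Section~\ref{sec:false} contains the disproof, and Section~\ref{sec:threshold} the analysis of the threshold. Section~\ref{sec:conc} lists what remains open. The numerical comparisons are collected in the appendices.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\log$ for the base-$2$ logarithm, $\ln$ for the natural logarithm, and $h$ for the binary entropy function. For $p\in[0,1/2]$, we set
\[
\bar p=1-p,\qquad \theta=1-2p,\qquad s=\theta^2,\qquad x*p=p+\theta x .
\]
We use the expansion
\begin{equation}\label{eq:phi}
\phi(u):=1-h\Big(\frac{1-u}{2}\Big)=\sum_{j\geq1}c_ju^{2j},\qquad c_j=\frac{1}{2j(2j-1)\ln2},\qquad |u|\leq1 .
\end{equation}
It gives $\sum_jc_j=1$ and $\phi(uv)\leq v^2\phi(u)$ for $|u|,|v|\leq1$. The mutual information between a Bernoulli$(x)$ input and the output of the BSC$(p)$ is
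\begin{equation}\label{eq:g}
g_p(x):=h(x*p)-h(p)=\phi(\theta)-\phi\big(\theta(1-2x)\big).
\end{equation}

\subsection{Constrained Channels}

Let $S_d^n$ be the set of binary words of length $n$ that satisfy the $(d,\infty)$-RLL constraint, where $d\geq1$. We call such words \emph{valid}. For a binary memoryless symmetric (BMS) channel $W$ of unconstrained capacity $C(W)$, the constrained capacity is
\[
C_d(W)=\lim_{n\to\infty}\frac1n\max I(X^n;Y^n),
\]
where the maximum is over distributions on $S_d^n$. By data processing, $C_d(p)$ is nonincreasing on $[0,1/2]$. The following extremal property of the BSC is known (see \cite{GNSW}), and we include its short proof.

\begin{lemma}\label{lem:bms}
If $W$ is a BMS channel with $C(W)=1-h(p)$, then $C_d(W)\geq C_d(p)$.
\end{lemma}
\begin{proof}
The channel $W$ is equivalent to a BSC whose crossover probability $P\in[0,1/2]$ is random and known to the receiver, with $\E h(P)=h(p)$. By Mrs.\ Gerber's lemma \cite{WZ}, the map $u\mapsto h(x*h^{-1}(u))$ is convex. Hence $\E g_P(x)\geq g_p(x)$ for every $x$. Let $Y_{\sim i}$ denote all outputs other than $Y_i$. Since
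\[
I(X^n;Y^n)=I(X^n;Y_{\sim i})+I(X_i;Y_i\mid Y_{\sim i}),
\]
replacing $W$ by the BSC$(p)$ in coordinate $i$ cannot increase $I(X^n;Y^n)$. We do this in each coordinate in turn.
\end{proof}

\subsection{Markov Inputs}\label{sec:markov}

Call a time \emph{free} if the preceding $d$ inputs are $0$. For $m\in(0,1)$, the \emph{source with parameter $m$} is the stationary process that, given its past, emits a $1$ with probability $m$ at free times and emits a $0$ at all other times. Successive $1$s are at distance $d+1+T$, where the excesses $T$ are independent and $\Pr[T=j]=m(1-m)^j$ for $j\geq0$. A time is free with probability $1/(1+dm)$. The density of $1$s is $\pi=m/(1+dm)$, and the entropy rate is $h(m)/(1+dm)$.

We have $\kappa_d=\log\lambda_d$, where $\lambda_d>1$ solves $\lambda^d(\lambda-1)=1$ \cite{MRS}. Put $m_d=1-1/\lambda_d=\lambda_d^{-(d+1)}$. For $m=m_d$, direct computation gives
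\begin{gather}
(1-m)^{d+1}=m,\qquad h(m)=\kappa_d(1+dm),\qquad \Pr[T=j]=\lambda_d^{-(d+1+j)},\label{eq:maxent}\\
\E\min(T,d)=\frac{1-2m}{m},\qquad \E\max(T-d,0)=1.\label{eq:moments}
\end{gather}
In particular, this source has entropy rate $\kappa_d$. As $d\to\infty$, the first identity forces $m_d\to0$ and $dm_d\sim\ln(1/m_d)$. Taking logarithms gives $\ln(1/m_d)\sim\ln d$, and so
\begin{equation}\label{eq:asym}
dm_d\sim\ln d,\qquad d\kappa_d\sim\log d .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Short Constraints}

Our first theorem confirms the conjecture for $d\leq 5$, which includes the values $d=1,2$ common in recording. It also extends the inequality beyond the BSC.

\begin{theorem}\label{thm:small}
For $1\leq d\leq5$ and every BMS channel $W$, we have $C_d(W)\geq\kappa_d\,C(W)$.
\end{theorem}

The proof is in Section~\ref{sec:small}.

\subsection{Failure of the Conjecture}

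Let $\gamma_d$ be the largest constant such that $C_d(W)\geq\gamma_dC(W)$ for all BMS channels $W$. By Lemma~\ref{lem:bms},
\[
\gamma_d=\inf_{0\leq p<1/2}\frac{C_d(p)}{1-h(p)},
\]
and Wolf's conjecture is the assertion that $\gamma_d=\kappa_d$.

\begin{theorem}\label{thm:false}
For every $d\geq1$,
\[
\frac{4}{(\sqrt{d+1}+1)^2}\ \leq\ \gamma_d\ \leq\ \frac{4d}{(d+1)^2}.
\]
For every $d\geq38$, inequality \eqref{eq:wolf} fails for all $p<1/2$ sufficiently close to $1/2$.
\end{theorem}

Thus $\gamma_d\sim4/d$. By \eqref{eq:asym}, the conjectured constant is too large by a factor asymptotic to $\frac14\log d$. The proof is in Section~\ref{sec:false}.

\subsection{The Noise Threshold}

For $d\geq2$, define
\[
\ell_d:=\frac{2d}{\ln d\,\log d}.
\]

\begin{theorem}\label{thm:threshold}
For every $\epsilon\in(0,1)$ and all sufficiently large $d$, the following hold.
\begin{enumerate}
\item[(a)] If $2^{-(1-\epsilon)\ell_d}\leq p<1/2$, then $C_d(p)<\kappa_d(1-h(p))$.
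\item[(b)] If $0<p\leq2^{-(1+\epsilon)\ell_d}$, then $C_d(p)>\kappa_d(1-h(p))$.
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:wolf} fails for large $d$ at every fixed $p\in(0,1/2)$, and also at $p=d^{-c}$ for every fixed $c>0$. The proof is in Section~\ref{sec:threshold}.

\section{Achievable Rates Using Look-Ahead}\label{sec:small}

Throughout this section, $0<p<1/2$. Start the source with parameter $m$ at a free time $0$. The window $(X_0,\ldots,X_d)$ then contains at most one $1$. That $1$ is at position $j$ with probability $m(1-m)^j$, and the window is zero with probability $(1-m)^{d+1}$. Define
\[
F(m,p):=H(X_0\mid Y_0,\ldots,Y_d),\qquad J(m,p):=I(X_0;Y_1,\ldots,Y_d).
\]

\begin{lemma}\label{lem:look}
For every $m\in(0,1)$, we have $C_d(p)\geq\dfrac{h(m)-F(m,p)}{1+dm}$.
\end{lemma}
\begin{proof}
For the stationary source, the chain rule gives
\[
I(X^n;Y^n)\geq\sum_{i=d+1}^{n-d}I(X_i;Y_i,\ldots,Y_{i+d}\mid X^{i-1}).
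\]
A past that makes time $i$ free contributes $h(m)-F(m,p)$. Such pasts have total probability $1/(1+dm)$.
\end{proof}

Keeping only $Y_0$ in the definition of $F$ gives a bound of the type in \cite{ZW}:
\begin{equation}\label{eq:zw}
C_d(p)\geq\frac{g_p(m)}{1+dm}.
\end{equation}
We now estimate what the other $d$ outputs add.

\subsection{High and Moderate Noise}

Put $\Delta:=h(p)-(1-s)$, so that $1-h(p)=s-\Delta$.

\begin{lemma}\label{lem:single}
We have $h(m)-F(m,p)\geq s\,h(m)-\Delta+(1-s)J(m,p)$.
\end{lemma}
\begin{proof}
A Bernoulli$(x)$ bit observed through the BSC$(p)$ has conditional entropy
\[
h(x)-g_p(x)=h(p)-\phi(1-2x)+\phi\big(\theta(1-2x)\big)\leq h(p)-(1-s)\big(1-h(x)\big)=\Delta+(1-s)h(x).
\]
Apply this to $X_0$ conditioned on $Y_1,\ldots,Y_d$, and average. The result is $F\leq\Delta+(1-s)(h(m)-J)$.
\end{proof}

For $1\leq j\leq d$, let $\beta_j=m(1-m)^{j-1}$ and $r_j=\big(1-\frac23(2-m)\beta_j\big)^2$. Set
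\begin{equation}\label{eq:Ar}
A:=\frac{2m(1-m)}{\ln2}\sum_{j=1}^d\beta_j^2,\qquad r:=\frac{\sum_j\beta_j^2r_j}{\sum_j\beta_j^2}.
\end{equation}

\begin{lemma}\label{lem:J}
We have $J(m,p)\geq\sum_{j=1}^dI(X_0;Y_j)\geq\dfrac{As}{1-rs}$.
\end{lemma}
\begin{proof}
Fix $j$, and let $b=\Pr[X_j=1]=(1-m)\beta_j$. The events $X_0=1$ and $X_j=1$ are disjoint, and each forces $X_1=\cdots=X_{j-1}=0$. Conditioning on $Y_1,\ldots,Y_{j-1}$ therefore multiplies both of their probabilities by the same likelihood ratio $t$, where $\E t=1$. It follows that $I(X_0;Y_j\mid Y_1,\ldots,Y_{j-1})=\E f(t)$, with
\[
f(t)=h(q)-tm\,h(p)-(1-tm)h(q'),\qquad q=(tb)*p,\qquad q'=\frac{tb}{1-tm}*p .
\]
On the interval $0\leq t\leq1/(m+b)$, we have
\[
f''(t)=\frac{sb^2}{\ln2}\left[\frac{1}{(1-tm)^3q'(1-q')}-\frac1{q(1-q)}\right].
\]
Since $q=(1-tm)q'+tmp$, we have $q\geq(1-tm)q'$ and $1-q\geq(1-tm)(1-q')$. So $f''\geq0$, and Jensen's inequality gives $\E f(t)\geq f(1)=I(X_0;Y_j)$. The chain rule now yields the first inequality.

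For the second, take $t=1$, so that $q'=p+\theta\beta_j$. Taylor's formula with integral remainder gives
\[
h(q)-mh(p)-(1-m)h(q')=\frac{m(1-m)(q'-p)^2}{2\ln2}\,\E\frac1{\xi(1-\xi)},
\]
where $\xi$ has the triangular density on $[p,q']$ with mode $q$. Its mean is
\[
\bar\xi=\frac{p+q+q'}3=p+\frac{\theta(2-m)\beta_j}{3},
\]
so $4\bar\xi(1-\bar\xi)=1-r_js$. Since $1/(\xi(1-\xi))$ is convex,
\[
I(X_0;Y_j)\geq\frac{2m(1-m)}{\ln2}\cdot\frac{\beta_j^2s}{1-r_js}.
\]
Sum over $j$, and use the convexity of $x\mapsto1/(1-xs)$.
\end{proof}

\begin{proposition}\label{prop:high}
Inequality \eqref{eq:wolf} holds for $1\leq d\leq5$ and $1/20\leq p<1/2$.
\end{proposition}
\begin{proof}
Here $0<s\leq0.81$. Let $k=\kappa_d(1+dm)$ and $R(s)=\Delta/(s(1-s))$. By Lemmas~\ref{lem:look} and \ref{lem:single}, it suffices to find $m$ such that
\[
s\,h(m)-\Delta+(1-s)J\geq k(s-\Delta).
\]
By Lemma~\ref{lem:J}, this follows from
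\begin{equation}\label{eq:cond}
\frac{k-h(m)}{1-s}+(1-k)R(s)\ \leq\ \frac{A}{1-rs}.
\end{equation}

We reduce \eqref{eq:cond} to its endpoints. From \eqref{eq:phi}, we have $h(p)=\sum_jc_j(1-s^j)$. Hence
\[
R(s)=\sum_{n\geq0}t_{n+1}s^n,\qquad t_n:=\sum_{j>n}c_j=\frac1{\ln2}\int_0^1\frac{u^{2n}}{1+u}\,du .
\]
By the Cauchy-Schwarz inequality, $t_{n+1}/t_n$ is nondecreasing in $n$. Also $t_3/t_2>0.69$. So for $0\leq r'\leq0.69$, all coefficients of $(1-r's)R(s)$ of degree at least two are nonnegative. The same is true of $(1-r's)/(1-s)$. Therefore, for $a_1,a_2\geq0$, the function
\begin{equation}\label{eq:Phi}
\Phi(s):=(1-r's)\left(\frac{a_1}{1-s}+a_2R(s)\right)
\end{equation}
is convex on $[0,1)$.

For each $d\leq5$, Appendix~\ref{app:tables} gives a value of $m$ and numbers $a_1\geq k-h(m)$, $a_2\geq1-k$ and $r'\leq\min(r,0.69)$ for which $\Phi(0)\leq A$ and $\Phi(0.81)\leq A$. Thus $\Phi\leq A$ on $[0,0.81]$, which implies \eqref{eq:cond}.
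\end{proof}

\subsection{Low Noise}

We now take $m=m_d$. For $u,v\geq0$, let $\Psi(u,v)=(u+v)h\big(u/(u+v)\big)$. This function is homogeneous of degree one, and it satisfies $\Psi(u,0)=0$ and $\partial_v\Psi=\log(1+u/v)$. In particular, it is concave in $v$.

\begin{lemma}\label{lem:low}
Let $m=m_d$, $b_j=(1-m)^j$ and $\rho=p/\bar p$. Then $F(m,p)\leq2m\,h(p)+mp\bar p\,U_d(p)$, where
\[
U_d(p):=\sum_{j=1}^d\left[\Psi(1,b_j)+\rho\log\Big(1+\frac{b_j}\rho\Big)+\frac{b_jh(p)}{\bar p}\right].
\]
\end{lemma}
\begin{proof}
For an output window $y$, let $u$, $v_0$ and $v_j$ be the joint probabilities of $y$ with the events ``$X_0=1$'', ``the window is zero'' and ``$X_j=1$'', respectively. By \eqref{eq:maxent}, these events have probabilities $m$, $m$ and $mb_j$. Concavity gives
\[
F=\sum_y\Psi\Big(u,v_0+\sum_{j=1}^dv_j\Big)\leq\sum_y\Psi(u,v_0)+\sum_{j=1}^d\sum_y\big[\Psi(u,v_0+v_j)-\Psi(u,v_0)\big].
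\]
The first sum equals $2m\,h(p)$. In the $j$th term of the second, homogeneity lets us sum out every output other than $y_0$ and $y_j$. Writing $b=b_j$, four cases remain:
\[
\begin{array}{c|ccc|l}
(y_0,y_j)&u/m&v_0/m&v_j/m&\text{upper bound on the increment, divided by }m\\\hline
(1,1)&p\bar p&p^2&bp\bar p&p\bar p\,\Psi(1,b)\\
(0,1)&p^2&p\bar p&b\bar p^2&p^2\log(1+b/\rho)\\
(1,0)&\bar p^2&p\bar p&bp^2&bp^2\log(1/p)\\
(0,0)&p\bar p&\bar p^2&bp\bar p&bp\bar p\log(1/\bar p)
\end{array}
\]
The increment equals $\int_{v_0}^{v_0+v_j}\log(1+u/v)\,dv$. In the first row we bound it by $\Psi(u,v_j)$. In the second we use $\ln(1+u/v)\leq u/v$ and obtain $u\log(1+v_j/v_0)$. In the last two we bound it by $v_j\log(1+u/v_0)$. These last two bounds add up to $bp\,h(p)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Lemma~\ref{lem:bms}, it is enough to prove \eqref{eq:wolf}. The cases $p=0$ and $p=1/2$ are trivial, and Proposition~\ref{prop:high} covers $1/20\leq p<1/2$.

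Let $0<p\leq1/20$ and $m=m_d$. By Lemma~\ref{lem:look} and \eqref{eq:maxent}, it suffices to show that $F(m,p)\leq h(m)h(p)$. By Lemma~\ref{lem:low}, this follows from
\begin{equation}\label{eq:lowcond}
U_d(p)\ \leq\ L_d(p):=\left(\frac{h(m)}m-2\right)\frac{h(p)}{p\bar p}.
\end{equation}
Each term of $U_d(p)$ is nondecreasing in $p$. On the other hand, $h(p)/(p\bar p)=4(1+sR(s))$ decreases in $p$. Appendix~\ref{app:tables} shows that $0<U_d(1/20)<L_d(1/20)$ for $d\leq5$. Hence \eqref{eq:lowcond} holds for all $p\leq1/20$.
\end{proof}

\section{An Upper Bound From the Density of Ones}\label{sec:false}

\begin{lemma}\label{lem:cost}
For $0<p<1/2$,
\[
C_d(p)\leq g_p\Big(\frac1{d+1}\Big)\leq\frac{\theta}{d+1}\log\frac{\bar p}{p}.
\]
\end{lemma}
\begin{proof}
A valid word of length $n$ has at most $(n+d)/(d+1)$ ones. Since the channel is memoryless and $g_p$ is concave, $I(X^n;Y^n)\leq ng_p(x)$, where $x$ is the expected fraction of $1$s. The function $g_p$ is continuous and increases on $[0,1/2]$, so letting $n\to\infty$ gives the first inequality. The second is the tangent bound $g_p(x)\leq xg_p'(0)$.
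\end{proof}

For example, the lemma gives $C_{63}(1/4)\leq(\log3)/128<0.0124$. Since $\lambda_{63}>1.049$, the right-hand side of \eqref{eq:wolf} at $d=63$ and $p=1/4$ exceeds $0.0130$.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
By \eqref{eq:phi} and \eqref{eq:g}, we have $g_p(x)\geq4x(1-x)(1-h(p))$, and the ratio of the two sides tends to $1$ as $p\uparrow1/2$. Taking $m=1/(\sqrt{d+1}+1)$ in \eqref{eq:zw} gives the lower bound on $\gamma_d$. Lemma~\ref{lem:cost} gives
\[
\limsup_{p\uparrow1/2}\frac{C_d(p)}{1-h(p)}\leq\frac{4d}{(d+1)^2},
\]
which proves the upper bound. Appendix~\ref{app:38} shows that $4d/(d+1)^2<\kappa_d$ for $d\geq38$, and this proves the last assertion.
\end{proof}

\section{The Threshold for Long Constraints}\label{sec:threshold}

In this section, $m=m_d$. By \eqref{eq:asym},
\begin{equation}\label{eq:ell}
\frac{2}{md}\sim\kappa_d\,\ell_d .
\end{equation}
We will show that near the threshold, the noise costs about $2p/(md)$ bits per symbol. Inequality \eqref{eq:wolf} allows a cost of only about $\kappa_d\,p\log(1/p)$.

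\subsection{An Upper Bound at Low Noise}

The next bound uses the standard dual expression for capacity (compare \cite{Than}). The test distribution gives less weight to words whose $1$s have more room to move.

\begin{lemma}\label{lem:dual}
Let $0<p\leq1/(10d)$ and $\eta=2p(1-5pd)$. If $\mu\geq1$ satisfies
\begin{equation}\label{eq:mu}
\sum_{j\geq0}\mu^{-(d+1+j)}\,2^{-\eta\min(j,d)}\leq1,
\end{equation}
then $C_d(p)\leq\log\mu$.
\end{lemma}
\begin{proof}
Let $x\in S_d^n$ have its $1$s at positions $\tau_1<\cdots<\tau_k$. For $1\leq i<k$, put $\alpha_i=\min(\tau_{i+1}-\tau_i-d-1,\,d)$, and let $M(x)=\sum_i\alpha_i$. With $P(y|x)$ denoting the channel law, define
\[
Z_n=\sum_{x\in S_d^n}2^{-\eta M(x)},\qquad Q(y)=\frac1{Z_n}\sum_{x\in S_d^n}2^{-\eta M(x)}P(y|x).
\]
Every input distribution on $S_d^n$ satisfies
\begin{equation}\label{eq:dualbound}
I(X^n;Y^n)\leq\max_{x\in S_d^n}D\big(P(\cdot|x)\,\|\,Q\big).
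\end{equation}

Fix $x$. For $2\leq i\leq k-1$, let
\[
O_i=\{\tau_i-\alpha_{i-1},\ldots,\tau_i+\alpha_i\}\setminus\{\tau_i\},
\]
and let $O_k=\emptyset$. Moving the $i$th $1$ to any position of $O_i$ keeps the word valid. The sets $O_i$ contain no $1$ of $x$, and they are pairwise disjoint because $2\alpha_i<\tau_{i+1}-\tau_i$.

Call an index $i\in\{2,\ldots,k-1\}$ \emph{ambiguous} for an output $y$ if $y_{\tau_i}=1$, the word $y$ has exactly one $1$ in $O_i$, and it has none in $O_{i+1}$. Let $N(y)$ be the number of ambiguous indices. Given $x$, index $i$ is ambiguous with probability at least $(\alpha_{i-1}+\alpha_i)p\bar p^{4d}$. Hence
\begin{equation}\label{eq:EN}
\E[N\mid x]\geq2p(1-4pd)\max\{M(x)-d,0\}.
\end{equation}

No two ambiguous indices are consecutive. We may therefore take any set $G$ of them and, for each $i\in G$, move the $i$th $1$ of $x$ to the position of the $1$ of $y$ in $O_i$. The resulting words $x_G$ are valid and distinct. Each is at the same Hamming distance from $y$ as $x$ is, so $P(y|x_G)=P(y|x)$. A move lengthens one gap by at most $d$ and shortens another, so $M(x_G)\leq M(x)+d|G|$. Summing over $G$ gives
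\[
Q(y)\geq\frac{2^{-\eta M(x)}}{Z_n}\,P(y|x)\,\big(1+2^{-\eta d}\big)^{N(y)}.
\]
By the AM-GM inequality, $\log(1+2^{-\eta d})\geq1-\eta d/2\geq1-pd$. Also $2p(1-4pd)(1-pd)\geq\eta$. With \eqref{eq:EN}, we obtain
\[
D\big(P(\cdot|x)\,\|\,Q\big)\leq\log Z_n+\eta M(x)-\eta\max\{M(x)-d,0\}\leq\log Z_n+\eta d .
\]

It remains to bound $Z_n$. Let $w_l$ be the sum of $2^{-\eta M(x)}$ over valid words of length $l+1$ that begin and end with a $1$. Then $w_0=1$ and, for $l\geq1$,
\[
w_l=\sum_{j\geq0}2^{-\eta\min(j,d)}\,w_{l-d-1-j},
\]
where terms with negative index vanish. By \eqref{eq:mu} and induction, $w_l\leq\mu^l$. Thus $Z_n\leq1+n^2\mu^n$, and the lemma follows from \eqref{eq:dualbound}.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $\delta\in(0,1)$, all sufficiently large $d$, and all $0<p\leq\delta/(10d)$,
\[
C_d(p)\leq\kappa_d-(1-\delta)\frac{2p}{md}.
\]
\end{proposition}
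\begin{proof}
Here $(1-\delta/2)2p\leq\eta\leq1/d$. Let $\zeta=(1-\delta/2)\eta/(md)$ and $\mu=\lambda_d2^{-\zeta}$. Then $\zeta\geq(1-\delta)2p/(md)$, and $\mu>1$ for large $d$ by \eqref{eq:asym}. So it suffices to verify \eqref{eq:mu}.

By \eqref{eq:maxent}, the sum in \eqref{eq:mu} equals $\E2^V$, where
\[
V=\zeta(d+1+T)-\eta\min(T,d).
\]
Put $z=\eta/m$. Then $z\leq1/(md)$, which tends to $0$. By \eqref{eq:moments}, for large $d$,
\[
\E V=z\left[\Big(1-\frac\delta2\Big)\Big(1+\frac1{md}\Big)-(1-2m)\right]\leq-\frac{\delta z}4 .
\]
Moreover, $|V|\leq z(2+mT)$, and $\Pr[mT\geq u]\leq e^{-u}$ for $u\geq0$. Hence $\E[V^2e^{|V|}]=O(z^2)$ for $z\leq1/2$, with an absolute implied constant. It follows that
\[
\E2^V\leq1+(\ln2)\,\E V+\E\big[V^2e^{|V|}\big]\leq1-\frac{\delta\ln2}{4}z+O(z^2)\leq1
\]
for large $d$, uniformly in $p$.
\end{proof}

\subsection{A Matching Lower Bound}

\begin{proposition}\label{prop:lower}
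For all sufficiently large $d$ and all $0<p\leq2^{-\ell_d}$,
\[
C_d(p)\geq\kappa_d-\frac{2p}{md}-\frac{3p}d\log\frac{2d^3}p .
\]
\end{proposition}
\begin{proof}
Use the stationary source with parameter $m_d$, and let $n=d^3$. For every $k$, we have $H(X^{kn})\geq kn\kappa_d$ and $H(X^{kn}|Y^{kn})\leq kH(X^n|Y^n)$. Thus
\begin{equation}\label{eq:block}
C_d(p)\geq\kappa_d-\frac1nH(X^n\mid Y^n).
\end{equation}

Call a position of a valid word \emph{flippable} if flipping it gives a valid word. Call it \emph{confusable} if it holds a $0$ and exactly one $1$ lies within distance $d$ of it. In the two-sided process, every $1$ is flippable. A gap of excess $T$ contains $\max(T-d,0)$ flippable $0$s and $2\min(T,d)$ confusable positions. Restricting to a block changes the status of at most $2d$ positions. By \eqref{eq:moments}, the expected numbers $N_{\mathrm f}$ of flippable positions and $N_{\mathrm c}$ of confusable positions in $X^n$ satisfy
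\begin{equation}\label{eq:counts}
N_{\mathrm f}\leq2\pi n+2d,\qquad N_{\mathrm c}\leq\frac{2\pi n}m+2d,
\end{equation}
where $\pi\leq1/d$ is the density of $1$s.

Let $\mathcal L(y)=\{y\}$ if $y$ is valid. Otherwise, let $\mathcal L(y)$ be the set of valid words at Hamming distance one from $y$. Define
\[
q(x|y)=(1-2p)\frac{\mathbf 1\{x\in\mathcal L(y)\}}{|\mathcal L(y)|}+\frac pn\,\mathbf 1\{d_H(x,y)=1\}+p\,2^{-n},
\]
where the first term is $0$ if $\mathcal L(y)$ is empty. Since $\sum_xq(x|y)\leq1$, we have $H(X^n|Y^n)\leq-\E\log q(X^n|Y^n)$. We bound $-\log q$ in three cases.
\begin{itemize}
\item Suppose there is no error, or a single error at a position that is not flippable. Then $X^n\in\mathcal L(Y^n)$. If there is an error, validity can be restored only by deleting a $1$ that takes part in every violation. So $|\mathcal L(Y^n)|\leq2$, and $|\mathcal L(Y^n)|=1$ unless the error is at a confusable position. Hence $-\log q\leq-\log(1-2p)$, plus one bit in the confusable case.
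\item If there is a single error at a flippable position, then $-\log q\leq\log(n/p)$.
\item If there are two or more errors, then $-\log q\leq n+\log(1/p)$.
\end{itemize}
Therefore
\[
H(X^n|Y^n)\leq-\log(1-2p)+pN_{\mathrm c}+pN_{\mathrm f}\log\frac np+(np)^2\Big(n+\log\frac1p\Big).
\]
For large $d$ and $p\leq2^{-\ell_d}$, the first and last terms add up to at most $4p$. Using \eqref{eq:counts}, we get
\[
\frac{H(X^n|Y^n)}{np}\leq\frac2{md}+\frac{2d+4}{d^3}+\Big(\frac2d+\frac2{d^2}\Big)\log\frac{d^3}p\leq\frac2{md}+\frac3d\log\frac{2d^3}p .
\]
Substituting in \eqref{eq:block} completes the proof.
\end{proof}

\subsection{Locating the Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We compare the loss $\kappa_d-C_d(p)$ with $\kappa_dh(p)$, using
\[
p\log(1/p)\leq h(p)\leq p\log(e/p).
\]
All asymptotic terms below are as $d\to\infty$, uniformly in $p$.

For (b), let $\log(1/p)\geq(1+\epsilon)\ell_d$. We have $3/d=o(\kappa_d)$ and $\log(2d^3)=o(\ell_d)$. So Proposition~\ref{prop:lower} and \eqref{eq:ell} give
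\[
\kappa_d-C_d(p)\leq\Big(\frac1{1+\epsilon}+o(1)\Big)\kappa_d\,p\log\frac1p<\kappa_dh(p).
\]

For (a), put $p_1=\epsilon/(40d)$ and $p_2=(\log d)^{-3}$. Proposition~\ref{prop:upper} with $\delta=\epsilon/4$, together with \eqref{eq:ell}, shows that for large $d$,
\begin{equation}\label{eq:loss}
\kappa_d-C_d(p)\geq\Big(1-\frac\epsilon2\Big)\kappa_d\,\ell_d\,p\qquad\text{for all }p\leq p_1 .
\end{equation}
We split the range of $p$ into three parts.

If $2^{-(1-\epsilon)\ell_d}\leq p\leq p_1$, then $h(p)\leq p\big((1-\epsilon)\ell_d+2\big)<(1-\epsilon/2)\ell_d\,p$. The claim follows from \eqref{eq:loss}.

If $p_1\leq p\leq p_2$, then the monotonicity of $C_d$ and \eqref{eq:loss} give
\[
\frac{\kappa_d-C_d(p)}{\kappa_d}\geq\frac{\ell_d\,p_1}2=\frac{\epsilon}{40\ln d\,\log d}.
\]
This exceeds $h(p)$, because $h(p)\leq h(p_2)=O(\log\log d/\log^3d)$.

If $p_2\leq p<1/2$, we use Lemma~\ref{lem:cost} and the bound $1-h(p)\geq\theta^2/(2\ln2)$ from \eqref{eq:phi}. They give
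\[
\frac{C_d(p)}{1-h(p)}\leq\frac{2}{d+1}\cdot\frac1\theta\ln\frac{1+\theta}{1-\theta}.
\]
The right-hand side increases with $\theta$, so it is largest at $p=p_2$. There it is $O((\log\log d)/d)$, which is $o(\kappa_d)$ by \eqref{eq:asym}.
\end{proof}

\section{Conclusion}\label{sec:conc}

We showed that Wolf's product bound is true for $d\leq5$ and false for $d\geq38$. For long constraints, the best constant in a bound of this form is asymptotic to $4/d$, and the original inequality changes direction at $\log(1/p)\sim2d/(\ln d\,\log d)$.

The smallest $d$ for which the conjecture fails lies between $6$ and $38$, and we have not determined it. Our lower bound looks only $d$ symbols ahead, and our upper bound for moderate $d$ uses only the density of $1$s, so both leave room for improvement. It is also open whether, for each fixed $d$, the set of $p\in[0,1/2)$ satisfying \eqref{eq:wolf} is an interval.

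\appendices

\section{Numerical Comparisons for $d\leq5$}\label{app:tables}

All entries below are values of closed-form expressions in $\lambda_d$. We use $h(1/20)=0.286397$, to six decimal places, and
\[
R(0)=t_1<0.2787,\qquad t_2=0.1584\ldots,\qquad t_3=0.1103\ldots,\qquad R(0.81)<0.6264 .
\]

The first table supplies the numbers required in Proposition~\ref{prop:high}. The quantities $A$ and $r$ are defined in \eqref{eq:Ar}, and $\Phi$ in \eqref{eq:Phi}. The entries $a_1$, $a_2$ and $\Phi$ are rounded up, while $r'$ and $A$ are rounded down.
\[
\begin{array}{c|c|c|ccc|cc|c}
d&\kappa_d&m&a_1&a_2&r'&\Phi(0)&\Phi(0.81)&A\\\hline
1&0.694242&3/8&0.0002&0.0455&0.35&0.013&0.022&0.095\\
2&0.551463&1/3&0.0009&0.0809&0.44&0.024&0.036&0.102\\
3&0.464958&3/10&0.0022&0.1166&0.51&0.035&0.050&0.094\\
4&0.405685&1/4&0.0001&0.1887&0.58&0.053&0.063&0.069\\
5&0.361992&1/4&0.0033&0.1856&0.59&0.056&0.070&0.072
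\end{array}
\]

The second table verifies \eqref{eq:lowcond} at $p=1/20$, where $\rho=1/19$ and $b_j=\lambda_d^{-j}$. The three sums and $U_d$ are rounded up, and $L_d$ is rounded down.
\[
\begin{array}{c|c|ccc|c|c}
d&\lambda_d&\sum_j\Psi(1,b_j)&\sum_j\rho\log(1+b_j/\rho)&\sum_jb_jh(p)/\bar p&U_d&L_d\\\hline
1&1.618034&1.553&0.194&0.187&1.94&3.08\\
2&1.465571&2.961&0.374&0.347&3.69&5.05\\
3&1.380278&4.282&0.547&0.492&5.33&6.52\\
4&1.324718&5.540&0.713&0.627&6.89&7.70\\
5&1.285199&6.752&0.875&0.756&8.39&8.68
\end{array}
\]

\section{Proof That $\kappa_d>4d/(d+1)^2$ for $d\geq38$}\label{app:38}

Put $x=4d\ln2/(d+1)^2$. Since $\lambda^d(\lambda-1)$ is increasing for $\lambda>1$, the claim is equivalent to $e^{dx}(e^x-1)<1$.

For $d\geq43$, we have $e^{dx}(e^x-1)\leq xe^{(d+1)x}<16x$. The quantity $16x$ decreases in $d$, and it is below $0.986$ at $d=43$.

For $39\leq d\leq42$, we use that $dx$ increases and $x$ decreases with $d$. This gives $e^{dx}<14.09$ and $e^x-1<0.0700$, so the product is below $0.987$.

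For $d=38$, we have $e^{dx}<13.905$ and $e^x-1<0.07173$, so the product is below $0.998$.

\end{document}
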